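\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\LL{\mathcal L}
\newcommand\A{\mathbf A}
\newcommand\loc{\mathrm{loc}}
\renewcommand\div{\operatorname{div}}

\title[Sign-changing viscosity solutions]{Sign-changing viscosity solutions to the porous medium equation and Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that viscosity solutions and continuous weak solutions to $\partial_t(|u|^{q-1}u)=\Delta_pu$ coincide for all $p>1$ and $q>0$, with no restriction on their sign. For Trudinger's equation with $p\ge2$, this holds with the usual definition of viscosity solutions. For the porous medium equation, it gives a well-posed viscosity theory for solutions of changing sign. The proof uses approximation by penalized obstacle problems whose flux has a small jump at the level zero.
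\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between viscosity and weak (super)solutions of arbitrary sign to the doubly nonlinear equation
\begin{equation}\label{eq}
\LL_bu:=\partial_tb(u)-\Delta_pu=0\quad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^n$ is open, $1<p<\infty$, and $b\in C^0(\R)\cap C^1(\R\setminus\{0\})$ is strictly increasing with
\begin{equation}\label{B}
b(0)=0\qquad\text{and}\qquad q_0\le\frac{sb'(s)}{b(s)}\le q_1\quad\text{for }s\ne0,
\end{equation}
where $0<q_0<1<q_1$. The model case is $b(s)=|s|^{q-1}s$ with $q>0$. For $p=2$ and $q=1/m$, the function $\rho=b(u)$ solves the signed porous medium equation $\partial_t\rho=\Delta(|\rho|^{m-1}\rho)$. The choice $q=p-1$ gives Trudinger's equation.

For the evolutionary $p$-Laplace equation, where $q=1$, the two notions are equivalent by a theorem of Juutinen, Lindqvist and Manfredi \cite{JLM}. If $q\ne1$, constants cannot be added to solutions, and $b'$ vanishes or blows up at the level zero. Caffarelli and V\'azquez \cite{CV} constructed a viscosity theory for \emph{non-negative} solutions to the porous medium equation and identified its solutions with the weak ones. Br\"andle and V\'azquez \cite{BV} treated more general nonlinearities. For Trudinger's equation, viscosity solutions were studied in \cite{BhM}, and the equivalence for \emph{non-negative} solutions was proved very recently by Lindqvist, Parviainen and Siltakoski \cite{LPS}. To our knowledge, the case of changing sign has remained open for both equations. In that case the zero set is a free boundary between two degenerate phases which exchange mass. The closest two-phase results are those of Kim and Po\v z\'ar \cite{KP1,KP2}, in which each phase is uniformly parabolic or elliptic.

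We remove the sign restriction for all equations \eqref{eq}. Our viscosity supersolutions (see Def.~\ref{def:visc}) are lower semicontinuous functions subject to pointwise tests. The test functions are of class $C^1$, and of class $C^2$ outside their zero set. The first theorem shows that such supersolutions have a Sobolev gradient and satisfy the weak formulation across their zero set.

\begin{theorem}\label{thm1}
Let $u$ be a locally bounded viscosity supersolution to \eqref{eq}. Then $u$ is a weak supersolution to \eqref{eq}, and
\begin{equation}\label{power}
|u|^{\alpha-1}u\in L^p_\loc\big(0,T;W^{1,p}_\loc(\Omega)\big)\quad\text{for every }\alpha>\tfrac{p-1}p.
\end{equation}
\end{theorem}

The solution $u=x_1$ shows that the range of $\alpha$ is sharp. For the porous medium equation, the choice $\alpha=\frac{m+1}{2m}$ gives $\nabla(|\rho|^{\frac{m-1}2}\rho)\in L^2_\loc$. This is the property that B\"ogelein, Lehtel\"a and Sturm \cite{BLS} proved for non-negative, locally bounded $m$-supercaloric functions.

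For continuous functions we also prove the converse. Moreover, if the equation can be evaluated on all $C^2$ functions, our notion is the usual one of \cite{CIL}.

\begin{theorem}\label{thm2}
For a continuous function $u\colon\Omega_T\to\R$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $u$ is a weak supersolution to \eqref{eq};
\item[(ii)] $u$ is a viscosity supersolution to \eqref{eq}.
\end{enumerate}
If $p\ge2$ and $b\in C^1(\R)$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\LL_b\ph(z_0)\ge0$ whenever $\ph\in C^2$, $\ph(z_0)=u(z_0)$ and $\ph\le u$ near $z_0$.
\end{enumerate}
The corresponding equivalences hold for subsolutions and for solutions.
\end{theorem}

Statement (iii) covers Trudinger's equation with $p\ge2$ and the signed fast diffusion equation. Local results on signed weak solutions, such as the H\"older estimates of \cite{BDL}, thus apply to viscosity solutions. We record three further consequences. The second extends the well-posedness theorem of \cite{CV} to bounded data of changing sign. The third is a theorem of Rad\'o type; see \cite{JL} for the $p$-Laplacian.

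\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] Let $w$ be a viscosity subsolution and $u$ a viscosity supersolution to \eqref{eq}, both locally bounded. If $w<u$ on the parabolic boundary of a cylinder $Q\Subset\Omega_T$, then $w\le u$ everywhere in $Q$.
\item[(b)] Let $m>1$, $p=2$ and $b(s)=|s|^{1/m-1}s$. For every bounded $\rho_0\in C^0(\R^n)$, there is exactly one bounded $u\in C^0(\R^n\times[0,T))$ which is a viscosity solution to \eqref{eq} and satisfies $b(u(\cdot,0))=\rho_0$.
\item[(c)] If $u$ and $\nabla u$ are continuous in $\Omega_T$ and $u$ is a weak solution in $\{u\ne0\}$, then $u$ is a weak solution in $\Omega_T$.
\end{enumerate}
\end{corollary}

We make no claim about (a) without the strict inequality on the boundary. For weak solutions to Trudinger's equation, that question is studied in \cite{ALP,AP}.

\begin{remark}
Two examples with $b(s)=|s|^{q-1}s$ explain the form of Def.~\ref{def:visc}.

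If $q<1$, test functions of class $C^2$ do not suffice. Let $0<a_-<a_+$ and $u=\Theta(x_1+t)$, where $\Theta$ is increasing near $0$, $\Theta(0)=0$, and $(\Theta')^{p-1}=a_\pm+b(\Theta)$ for $\pm\Theta>0$. Then $u$ solves \eqref{eq} outside its zero set, but it is not a weak solution because its flux jumps. On the zero set, no $C^2$ function touches $u$ from above. Every $C^2$ function $\ph$ touching there from below has $\partial_t\ph>0$, so that $\LL_b\ph\to+\infty$ at the point of contact.

If $q>1$ and $p\ge2$, the indicator function of $\{t<T/2\}$ is lower semicontinuous and satisfies (iii), but it is not a weak supersolution. Discontinuous functions therefore need an additional test, which is condition (V2) below.
\end{remark}

We end the introduction with the main ideas of the proof. The strategy comes from \cite{BLS}, which builds on Kinnunen and Lindqvist \cite{KL}. One approximates $u$ from below by obstacles, shows that the solutions to the obstacle problems stay below $u$, and transfers their uniform gradient estimates to $u$. For supercaloric functions, the second step follows from the comparison principle in their definition. For viscosity supersolutions, it is the main difficulty.

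Our observation is that the approximations need not solve the same equation as $u$. We add a small absorption term, and we require the slope on the positive side of the zero set to be $\lambda$ times the slope on the negative side, where $\lambda>1$ is close to $1$. We then compare the two functions by sliding their level sets. The absorption excludes a contact which is flat in space. At any other contact on the level zero, four one-sided slopes satisfy a closed chain of inequalities, which is incompatible with $\lambda>1$. Both modifications disappear in the limit.

Sliding level sets and scaling one phase are familiar devices in free boundary problems; compare \cite{KP1,KP2}. We also use the translation argument of Chen, Giga and Goto \cite{CGG}, Otto's doubling of the time variable \cite{Otto}, and the truncation method of Boccardo and Murat \cite{BoM}.

\section{Preliminaries}

We write $z=(x,t)$ and $\A(\xi)=|\xi|^{p-2}\xi$, and $\nabla$ is the spatial gradient. A cylinder is a set $Q=U\times(t_1,t_2)$ with $U$ bounded and open. Its parabolic boundary is $\partial_pQ=(\overline U\times\{t_1\})\cup(\partial U\times[t_1,t_2])$. For a bounded measurable function $v$ on $Q$, we denote by $v^*$ and $v_*$ its essential upper and lower limits. They are upper and lower semicontinuous on $\overline Q$, respectively, and $v_*\le v\le v^*$ a.e.

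\begin{definition}
A locally bounded $u\in L^p_\loc(0,T;W^{1,p}_\loc(\Omega))$ is a \emph{weak supersolution} to \eqref{eq} if
\[
\iint_{\Omega_T}\big(-b(u)\partial_t\eta+\A(\nabla u)\cdot\nabla\eta\big)\,dx\,dt\ge0
\]
for all non-negative $\eta\in C_0^\infty(\Omega_T)$. Weak subsolutions, weak solutions and inequalities such as $\LL_bu\le f$ are understood in the same way.
\end{definition}

A \emph{test function at $z_0$} is a function $\ph$ of class $C^1$ near $z_0$ which is of class $C^2$ outside $\{\ph=0\}$ and satisfies $\nabla\ph(z_0)\ne0$. It \emph{touches $u$ from below} at $z_0$ if $\ph(z_0)=u(z_0)$ and $\ph<u$ in a punctured neighbourhood of $z_0$.

\begin{definition}\label{def:visc}
A lower semicontinuous $u\colon\Omega_T\to\R$ is a \emph{viscosity supersolution} to \eqref{eq} if the following holds at every $z_0=(x_0,t_0)\in\Omega_T$.
\begin{enumerate}
\item[(V1)] If a test function $\ph$ touches $u$ from below at $z_0$, then
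\[
\limsup_{z\to z_0,\ \ph(z)\ne0}\LL_b\ph(z)\ge0.
\]
\item[(V2)] If $\ph=\ph(t)$ satisfies $b(\ph)\in C^1$, $\ph(t_0)=u(z_0)$ and $\ph\le u$ in some cylinder $B(x_0,\varrho)\times(t_0-h,t_0)$, then $\partial_tb(\ph)(t_0)\ge0$.
\end{enumerate}
A function $u$ is a \emph{viscosity subsolution} if $-u$ is a viscosity supersolution for the nonlinearity $s\mapsto-b(-s)$. It is a \emph{viscosity solution} if it is both a sub- and a supersolution.
\end{definition}

If $u(z_0)\ne0$, then (V1) is the usual inequality for $C^2$ functions with non-zero gradient, and it does not matter whether the contact is strict.

Our barriers use two elementary facts. First, for fixed $s\in\R$, the function $\gamma(r)=b(s+r)-b(s)$ satisfies \eqref{B} for small $|r|$. Hence, for such $r$,
\begin{equation}\label{gamma}
\vartheta^{q_1}|\gamma(r)|\le|\gamma(\vartheta r)|\le\vartheta^{q_0}|\gamma(r)|\quad\text{for }0<\vartheta\le1.
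\end{equation}
Second, fix an even integer $N\ge4$ with $(N-1)(p-1)>1$. Direct differentiation shows that the function
\[
\zeta_\varrho(x)=\big(1-|x-x_0|^N/\varrho^N\big)_+^N
\]
has a bounded $p$-Laplacian, and that $\Delta_p\zeta_\varrho\ge0$ on $\{\zeta_\varrho<c_0\}$ for some $c_0>0$.

The next two lemmas are known in various forms; see \cite{AL,Otto}. We include the proofs of the versions that we use.

\begin{lemma}\label{chain}
Let $v\in L^\infty(Q)\cap L^p(t_1,t_2;W^{1,p}(U))$ satisfy $\LL_bv\le f$ with $f\in L^\infty(Q)$. Let $k\in W^{1,p}(U)\cap L^\infty(U)$, let $H\ge0$ be Lipschitz and monotone, and put $\mathcal H=\int_k^vH(r-k)b'(r)\,dr$. Then
\begin{equation}\label{chaineq}
\iint_Q\Big(-\mathcal H\,\partial_t\eta+\A(\nabla v)\cdot\nabla\big(H(v-k)\eta\big)\Big)\le\iint_QfH(v-k)\eta
\end{equation}
for $0\le\eta\in C_0^1(Q)$. If $H(v-k)\in L^p(t_1,t_2;W_0^{1,p}(U))$, we may also take $0\le\eta\in C^1_0(t_1,t_2)$. If $\LL_bv\ge f$, the inequality is reversed. If $\LL_bv=f$, equality holds for every Lipschitz $H$ and every $\eta\in C_0^1(Q)$.
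\end{lemma}

\begin{proof}
Let $\phi=H(v-k)\eta$ and test with $\frac1h\int_t^{t+h}\phi\,d\tau$, where $h\ne0$ is small. The parabolic term equals
\[
\iint_Q\frac{b(v(t))-b(v(t-h))}h\,H(v(t)-k)\,\eta.
\]
If $H$ is non-decreasing, then
\[
\big(b(v(t))-b(v(t-h))\big)H(v(t)-k)\ge\mathcal H(t)-\mathcal H(t-h),
\]
and the opposite holds if $H$ is non-increasing. By choosing the sign of $h$, we can thus bound the parabolic term from either side by a quantity which tends to $-\iint_Q\mathcal H\partial_t\eta$. The other terms converge as $h\to0$. For the last assertion, write $H$ on the range of $v-k$ as a difference of two non-negative monotone Lipschitz functions.
\end{proof}

In what follows, $H_\eps(s)=\min\{1,s_+/\eps\}$.

\begin{lemma}\label{comp}
Let $v_1,v_2\in L^\infty(Q)\cap L^p(t_1,t_2;W^{1,p}(U))$ satisfy $\LL_bv_1\le f$ and $\LL_bv_2\ge c$, where $c\in\R$, $f\in L^\infty(Q)$, and $f\le c$ a.e.\ on $\{v_1\ge v_2\}$. If $v_1^*<(v_2)_*$ on $\partial_pQ$, then $v_1\le v_2$ a.e.\ in $Q$.
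\end{lemma}

\begin{proof}
By compactness, $v_1(x,t)<v_2(x,\tau)$ for a.e.\ $(x,t,\tau)$ such that $(x,t)$ is close to $\partial_pQ$ and $|t-\tau|$ is small. Let $\eta=\chi(\frac{t+\tau}2)\omega_h(t-\tau)$, where $0\le\chi\in C_0^\infty(t_1,t_2)$ and $\omega_h$ is a mollifier. Apply Lemma~\ref{chain} to $v_1$ with $k=v_2(\cdot,\tau)$ and $H=H_\eps$, and to $v_2$ with $k=v_1(\cdot,t)$ and $H=H_\eps(-\,\cdot)$. Integrate over the remaining time variable and subtract. The sum of the gradient terms is non-negative by the monotonicity of $\A$. Letting $\eps\to0$, we obtain
\begin{align*}
&-\iiint\big(b(v_1(x,t))-b(v_2(x,\tau))\big)_+(\partial_t+\partial_\tau)\eta\\
&\qquad\le\|f-c\|_\infty\iiint_{\{v_2(x,\tau)<v_1(x,t)<v_2(x,t)\}}\eta.
\end{align*}
The right-hand side tends to zero as $h\to0$, since translations are continuous in measure. Hence $\int_U(b(v_1)-b(v_2))_+\,dx$ is non-increasing in $t$. It vanishes near $t_1$, and the claim follows.
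\end{proof}

Finally, we quote the standard existence theorem for \eqref{eq}; see \cite{BW} and also \cite{AL,Otto}. The solution is the limit of the implicit Euler scheme. The two estimates come from the maximum principle and the $L^1$-contraction for each step of the scheme.

\begin{lemma}\label{exist}
Let $U$ be a ball and $k_0\in\R$. To every $f\in L^\infty(Q)$ there corresponds a function $v_f\in k_0+L^p(t_1,t_2;W_0^{1,p}(U))$ with $b(v_f)\in C^0([t_1,t_2];L^1(U))$, $v_f(\cdot,t_1)=k_0$ and $\LL_bv_f=f$, such that
\begin{align*}
\|b(v_f(t))-b(k_0)\|_{L^\infty(U)}&\le(t-t_1)\|f\|_{L^\infty(Q)},\\
\|b(v_f(t))-b(v_g(t))\|_{L^1(U)}&\le\int_{t_1}^t\|f-g\|_{L^1(U)}\,d\tau.
\end{align*}
\end{lemma}

\section{Pointwise estimates for weak sub- and supersolutions}

We first show that weak subsolutions pass the pointwise test. In the presence of absorption, they also decay at a definite rate.

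\begin{lemma}\label{point}
In a cylinder containing $z_0$, let $v$ be bounded with $\nabla v\in L^p$ and $\LL_bv\le f\in L^\infty$. Put $s=v^*(z_0)$, and assume that $f\le-\kappa$ a.e.\ on $\{v>s'\}$ for some $s'<s$ and $\kappa\ge0$.
\begin{enumerate}
\item[(a)] If a test function $\ph$ touches $v^*$ from above at $z_0$, then
\[
\liminf_{z\to z_0,\ \ph(z)\ne0}\LL_b\ph(z)\le0.
\]
\item[(b)] If $\kappa>0$, there is $\theta>0$ such that, for every small $\varrho>0$ and all sufficiently small $h>0$,
\[
\sup_{B(x_0,\varrho)\times(t_0-h,t_0)}b(v^*)\ge b(s)+\theta h.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise, near $z_0$ we have $\ph>s'$, $\nabla\ph\ne0$, and $\LL_b\ph\ge0$ outside $\{\ph=0\}$. Then $\ph$ is a weak supersolution near $z_0$. Indeed, if we integrate by parts over $\{\ph>\eps\}$ and $\{\ph<-\eps\}$, the boundary terms cancel as $\eps\to0$, since $\ph\in C^1$ and the field $(-\A(\nabla\ph),b(\ph))$ is continuous. Fix a small cylinder around $z_0$. For small $\eps>0$, the translate $\ph_\eps(x,t)=\ph(x-\eps\nabla\ph(z_0),t)$ exceeds $v^*$ on its boundary. Lemma~\ref{comp} gives $s\le\ph_\eps(z_0)<s$, a contradiction.

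(b) \emph{Step 1. It is impossible that $v^*\le k<s$ in a cylinder $B(x_0,\varrho)\times(t_0-h,t_0)$.} Suppose that this happens. After increasing $k$, we find $\eps>0$ with $s'<k<k+3\eps<s$ and $0\notin[k,k+3\eps]$. Let $\sigma_0$ vanish for $|x-x_0|\le\varrho/4$, be radial and $p$-harmonic for $\varrho/4<|x-x_0|<\varrho/2$, and equal $\|v\|_\infty+|k|+\eps$ for $|x-x_0|=\varrho/2$. Put
\[
\sigma=\int_0^{\sigma_0}H_\eps(r)^{\frac1{p-1}}\,dr.
\]
Then $(\sigma_0-\eps)_+\le\sigma\le\sigma_0$. Moreover, $\Delta_p\sigma$ equals $\eps^{-1}|\nabla\sigma_0|^p$ on $\{\sigma_0<\eps\}$ and vanishes elsewhere. Consider
\[
\phi=k+\eps+\sigma(x)+\Lambda(t-t_0)\quad\text{for }|x-x_0|\le\tfrac\varrho2,\ |t-t_0|\le\tfrac\eps{2\Lambda}.
\]
This function increases in $t$, and it takes values in $[k,k+3\eps]$ where $\sigma_0<\eps$. Since $b'$ has a positive minimum on that interval, $\phi$ is a weak supersolution for large $\Lambda$. It exceeds $v^*$ on the parabolic boundary. Lemma~\ref{comp} gives $s\le k+\eps$, which is false.

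\emph{Step 2.} Let $\theta=\kappa q_0/(6q_12^{q_1})$ and suppose that the estimate fails for a small $h$. With $\gamma$ as in \eqref{gamma}, define $k>0$ by $\gamma(k)=\theta h$. Then $v^*<s+k$ in $B(x_0,\varrho)\times(t_0-h,t_0)$. Let $\bar t=t_0-h/3$, $\zeta=\zeta_{\varrho/8}$ and $\sigma=(4|x-x_0|/\varrho-1)_+^N$. In $B(x_0,\varrho/2)\times(t_0-2h/3,t_0)$ we use the barrier
\[
\phi=s+k\sigma(x)+\ell(t)-a(t)\zeta(x),
\]
where
\[
\ell(t)=k\big(3(\bar t-t)_+/h\big)^{1/q_0}\quad\text{and}\quad\gamma(-a(t))=-\theta(t-\bar t)_+.
\]
The supports of $\sigma$ and $\zeta$ are disjoint. Hence, for small $h$, we have $\phi>s'$ and $|\Delta_p\phi|\le C(k+a(t_0))^{p-1}\le\kappa/2$.

For $t<\bar t$, the number $r=\phi-s$ lies in $[\ell,2k]$. By \eqref{B} and \eqref{gamma},
\[
|\partial_tb(\phi)|\le q_1\frac{\gamma(r)}r|\ell'|\le q_12^{q_1}\theta h\,k^{-q_0}\ell^{q_0-1}|\ell'|=\frac\kappa2.
\]
For $t>\bar t$, the time derivative vanishes where $\zeta=0$, and elsewhere
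\[
|\partial_tb(\phi)|\le q_1|\gamma(-a\zeta)|\frac{a'}a\le\frac{q_1}{q_0}\gamma'(-a)a'=\frac{q_1}{q_0}\theta\le\frac\kappa2.
\]
Thus $\LL_b\phi\ge-\kappa$. Since $\phi\ge s+k$ on the parabolic boundary, Lemma~\ref{comp} gives $v\le\phi$ up to any time less than $t_0$. But $\phi$ is continuous and $\phi(z_0)<s$. This contradicts Step~1.
\end{proof}

For continuous functions, (V2) follows from the equation outside the zero set.

\begin{lemma}\label{flat}
Let $u\in C^0(\Omega_T)$. Assume that $u$ is a weak supersolution in $\{u\ne0\}$, or that $p\ge2$, $b\in C^1(\R)$ and $u$ satisfies (iii) of Theorem~\ref{thm2}. Then $u$ satisfies (V2) at every point.
\end{lemma}

\begin{proof}
If (V2) fails at $z_0$, then, with $s=u(z_0)$ and some $c,\varrho>0$,
\[
b(u)\ge b(s)+c(t_0-t)\quad\text{in }D=\overline{B(x_0,\varrho)}\times[t_0-h,t_0)
\]
for all small $h$. We may assume that $u\ne0$ in $D$. Define $k>0$ by $\gamma(k)=ch$, and let
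\[
\phi=s+a(t)\zeta_\varrho(x),\qquad a(t)=\frac{k(t_0+h-t)}{3h}\in\Big[\frac k3,\frac{2k}3\Big].
\]
Then $\phi<u$ on the bottom and on the lateral part of $D$. For small $h$, we have $\phi\ne0$ and $\partial_tb(\phi)<0$ in the interior of $D$. Hence $\LL_b\phi<0$ where $0<\zeta_\varrho<c_0$. Where $\zeta_\varrho\ge c_0$, \eqref{B} and \eqref{gamma} give
\[
\LL_b\phi\le-q_0\gamma(a\zeta_\varrho)\frac{|a'|}a+Ck^{p-1}\le-\frac{q_0c}2\Big(\frac{c_0}3\Big)^{q_1}+Ck^{p-1},
\]
which is negative for small $h$.

We claim that $\phi\le u$ in $D$. Under the first assumption, this follows from Lemma~\ref{comp}. Under the second, suppose that there is a first point of contact $\bar z=(\bar x,\bar t)\in D$. It is an interior point. The functions $u-\phi+|z-\bar z|^4+\Lambda(t-\bar t)_+^3$ have local minima at points which tend to $\bar z$ as $\Lambda\to\infty$. We apply (iii) at these points. The term containing $\Lambda$ can be dropped since $b'\ge0$, and in the limit we obtain $\LL_b\phi(\bar z)\ge0$, which is false.

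By continuity, the claim gives $s=u(z_0)\ge s+k/3$, a contradiction.
\end{proof}

\section{Comparison with solutions to the obstacle problem}\label{sec:obs}

In this section, $u$ is a locally bounded viscosity supersolution. If $b\in C^1(\R)$, we will use (V1) only for test functions of class $C^2$. We fix a cylinder $Q=U\times(t_1,t_2)\Subset\Omega_T$ over a ball $U$, a number $L>0$ with $|u|\le L$ on $\overline Q$, an obstacle $\psi\in C^0(\overline Q)$ with $\psi<u$ on $\overline Q$, and $j\in\mathbb N$. Let
\[
\lambda=1+\tfrac1j,\qquad E(s)=\max\{s,\lambda s\},\qquad
\beta(s)=\begin{cases}\lambda^{1-p}b(\lambda s),&s>0,\\ b(s),&s\le0.\end{cases}
\]
The function $\beta$ satisfies \eqref{B}, so the preceding lemmas apply to it. Moreover,
\begin{equation}\label{transform}
\LL_b\big(E(\ph)\big)=E'(\ph)^{p-1}\LL_\beta\ph\quad\text{on }\{\ph\ne0\}.
\end{equation}
We consider the penalized obstacle problem
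\begin{equation}\label{pen}
\begin{cases}
\LL_\beta v=f:=j\min\big\{1,\big(b(\psi)-b(E(v))\big)_+\big\}-\frac1j&\text{in }Q,\\
v=-L-1&\text{on }\partial_pQ.
\end{cases}
\end{equation}

\begin{lemma}\label{penlemma}
Problem \eqref{pen} has a weak solution $v$ such that $v^*\le-L-1$ on $\partial_pQ$ and $|v|\le M$, where $M$ is independent of $j$ and $\psi$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{pen} is bounded by $j$. It is a Lipschitz function of $\beta(v)$ with constant $\ell=j\lambda^{p-1}$. We compose it with the solution map of Lemma~\ref{exist} for $\beta$ and $k_0=-L-1$. This gives a contraction of $\{|f|\le j\}$ in the norm $\iint_Qe^{-2\ell t}|f|$, and its fixed point yields $v$.

Let $\omega\in C^0(\overline U)$ be the radial solution to $-\Delta_p\omega=1$ with zero boundary values. We claim that
\[
k_0-\omega\le v\le\min\big\{L,\ k_0+j^{\frac1{p-1}}\omega\big\}.
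\]
If $k$ is one of the two upper bounds, then $k\ge k_0$, and $f\le-\Delta_pk$ on $\{v>k\}$. Use Lemma~\ref{chain} with $H=H_\eps$ and $\eta=\eta(t)$, subtract the equation for $k$, and let $\eps\to0$. It follows that $\int_U(\beta(v)-\beta(k))_+\,dx$ is non-increasing, and hence zero. The lower bound follows in the same way from $f\ge-1$. The claim and the first estimate of Lemma~\ref{exist} prove the assertions.
\end{proof}

From now on, $w=E(v^*)$. This function is upper semicontinuous on $\overline Q$. At every point of $Q$ where $w>\psi$, Lemma~\ref{point} applies to $v$ and $\beta$ with $\kappa=1/j$. The next lemma is the core of the paper.

\begin{lemma}\label{key}
We have $w<u$ in $Q$.
\end{lemma}

\begin{proof}
Suppose that $w(\hat z)\ge u(\hat z)$ for some $\hat z=(\hat x,\hat t)\in Q$. We write $z=(x,t)$ and $z'=(y,\tau)$, and consider the non-empty compact set
\[
\Sigma=\big\{(z,z')\in\overline Q\times\overline Q:\ w(z)\ge u(z')\big\}.
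\]
For $\delta>0$ and $\xi\in\R^n$ with $|\xi|<\delta$, let
\[
\Phi_\xi(z,z')=\tfrac1\delta\big(|x-y-\xi|^2+(t-\tau)^2\big)+t,\qquad\mu(\xi)=\min_\Sigma\Phi_\xi.
\]
Since $\mu(\xi)\le\hat t+\delta$, every minimizer satisfies $t\le\hat t+\delta$ and $|z-z'|\le C\sqrt\delta$. The compact set $\{w\ge-L\}$ does not meet $\partial_pQ$, and $u-\psi$ has a positive minimum on $\overline Q$. We can therefore fix $\delta$ so small that every minimizer, for every $|\xi|<\delta$, satisfies
\begin{equation}\label{inside}
z,z'\in Q\quad\text{and}\quad w(z)\ge u(z')>\psi(z).
\end{equation}

\emph{Step 1. For some $\xi$, every minimizer of $\Phi_\xi$ has $x-y\ne\xi$.} Otherwise each $\xi$ has a minimizer with $x-y=\xi$. Inserting it into $\Phi_{\xi'}$ gives $\mu(\xi')\le\mu(\xi)+|\xi-\xi'|^2/\delta$ for all $\xi,\xi'$. Hence $\mu$ is constant. Let $z_0=(x_0,t_0)$, $z_0'=(x_0,\tau_0)$ be such a minimizer for $\xi=0$, and put $G(t,\tau)=(t-\tau)^2/\delta+t$. For small $\varrho$ and $x,y\in B(x_0,\varrho)$, the choice $\xi=x-y$ shows that
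\begin{equation}\label{flatorder}
G(t,\tau)<G(t_0,\tau_0)\quad\Longrightarrow\quad w(x,t)<u(y,\tau).
\end{equation}
The increments of $b\circ E$ are at least those of $\beta$. Thus Lemma~\ref{point}\,(b) gives
\begin{equation}\label{decay}
\sup_{B(x_0,\varrho)\times(t_0-h,t_0)}b(w)\ge b(w(z_0))+\theta h\ge b(u(z_0'))+\theta h
\end{equation}
for all small $h$.

If $\partial_tG(t_0,\tau_0)>0$, then \eqref{flatorder} with $\tau=\tau_0$ contradicts \eqref{decay}. If $\partial_tG(t_0,\tau_0)\le0$, we use $\partial_tG+\partial_\tau G=1$ to get
\[
G(t,\tau_0-h)\le G(t_0,\tau_0)-h+O(h^2)\quad\text{for }t_0-h<t<t_0.
\]
Now \eqref{flatorder} and \eqref{decay} yield $b(u(y,\tau_0-h))\ge b(u(z_0'))+\theta h$ for all $y\in B(x_0,\varrho)$ and all small $h$. This contradicts (V2).

We fix $\xi$ as in Step~1 and write $\Phi=\Phi_\xi-\mu(\xi)$. In Steps 2--4 we prove that every minimizer $(z_0,z_0')$ satisfies
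\begin{equation}\label{claim}
w(z_0)=u(z_0')\ne0.
\end{equation}

\emph{Step 2. Reduction to one variable.} The vector $P=\frac2\delta(z_0-z_0'-(\xi,0))$ has a non-zero spatial part. Define
\begin{align*}
d_1(z)&=P\cdot(z-z_0)+t-t_0+\big(1+\tfrac2\delta\big)|z-z_0|^2,\\
d_2(z')&=P\cdot(z'-z_0')-\big(1+\tfrac2\delta\big)|z'-z_0'|^2.
\end{align*}
Expanding $\Phi$, which is non-negative on $\Sigma$, we find
\begin{equation}\label{order}
w(z)\ge u(z')\quad\Longrightarrow\quad d_1(z)-d_2(z')\ge|z-z_0|^2+|z'-z_0'|^2.
\end{equation}
Let $N_1,N_2\subset Q$ be closed balls in $\R^{n+1}$ of a small radius $\varrho$, centred at $z_0$ and $z_0'$. At the centres, the spatial gradients of $d_1$ and $d_2$ agree and their time derivatives differ by $1$. Hence there are $V\in\R$ and $K>0$ such that, on the respective balls, $\nabla d_i\ne0$ and
\begin{equation}\label{VK}
\frac{\partial_td_1}{|\nabla d_1|^p}>V>\frac{\partial_td_2}{|\nabla d_2|^p},\qquad|\Delta_pd_i|<K|\nabla d_i|^p.
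\end{equation}
By \eqref{inside}, we may also assume that $\psi<u(z_0')$ on $N_1$. We use \eqref{order} with $z'=z_0'$ and with $z=z_0$. By semicontinuity, there is $\eps_0>0$ such that
\begin{equation}\label{local}
\begin{aligned}
w&<u(z_0')-\eps_0&&\text{on }\partial N_1\cap\{d_1\le\varrho^2/2\},\\
u&>w(z_0)+\eps_0&&\text{on }\partial N_2\cap\{d_2\ge-\varrho^2/2\},\\
\psi&<u(z_0')-\eps_0&&\text{on }N_1.
\end{aligned}
\end{equation}
We describe the positions of the level sets by
\[
Y_1(s)=\min_{N_1\cap\{w\ge s\}}d_1,\qquad Y_2(s)=\max_{N_2\cap\{u\le s\}}d_2,
\]
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. Both functions are non-decreasing, $Y_1$ is lower semicontinuous, and $Y_2$ is upper semicontinuous. By \eqref{order},
\begin{equation}\label{Y}
Y_2\le Y_1\ \text{ on }\R,\qquad Y_1=Y_2=0\ \text{ on }[u(z_0'),w(z_0)].
\end{equation}

\emph{Step 3. Two maximum principles.} Let $I$ be a compact interval. Let $J\in C^1(I\setminus\{0\})$ be positive, with finite positive one-sided limits at $0$ if $0\in I$. Let $X$ be a primitive of $J^{-1/(p-1)}$, and put $\nu=\frac{p-2}{p-1}<1$.
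\begin{enumerate}
\item[(P1)] Suppose that $I\subset[u(z_0')-\eps_0,\infty)$, $X\le\varrho^2/2$ and $J'\le Vb'-KJ^\nu$. If $0$ is interior to $I$, suppose that $J(0+)=\lambda^{p-1}J(0-)$. If $Y_1\ge X$ at the endpoints of $I$, then $Y_1>X$ in its interior.
\item[(P2)] Suppose that $I\subset(-\infty,w(z_0)+\eps_0]$, $X\ge-\varrho^2/2$, $J'\ge Vb'+KJ^\nu$, and that $J$ is continuous. If $Y_2\le X$ at the endpoints of $I$, then $Y_2<X$ in its interior.
\end{enumerate}

If (P2) fails, $Y_2-X$ attains its maximum $c\ge0$ at an interior point $\bar s$. Let $\bar z\in N_2$ realize $Y_2(\bar s)$. By \eqref{local}, $\bar z$ is interior to $N_2$. Let $\Theta$ be the inverse of $X+c$. Then $u\ge\Theta(d_2)$ near $\bar z$. Otherwise there would be a point $z$ and $s\in I$ with $u(z)\le s<\Theta(d_2(z))$, and this gives
\[
d_2(z)\le Y_2(s)\le X(s)+c<d_2(z).
\]
Since $u(\bar z)\le\bar s=\Theta(d_2(\bar z))$, the function $\ph=\Theta(d)$ with $d=d_2-|z-\bar z|^4$ is a test function touching $u$ from below at $\bar z$. It is of class $C^2$ if $J\in C^1(I)$. From $\A(\nabla\ph)=J(\ph)\A(\nabla d)$ we obtain, on $\{\ph\ne0\}$,
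\begin{equation}\label{profile}
\LL_b\ph=\Theta'(d)|\nabla d|^p\Big[b'(\ph)\frac{\partial_td}{|\nabla d|^p}-J'(\ph)-J(\ph)^\nu\frac{\Delta_pd}{|\nabla d|^p}\Big].
\end{equation}
Near $\bar z$, the bracket is at most $-J(\ph)^\nu(K+\Delta_pd/|\nabla d|^p)$. By \eqref{VK}, $\LL_b\ph$ is thus bounded above by a negative constant. This contradicts (V1).

If (P1) fails, we argue in the same way at an interior minimum of $Y_1-X$. We obtain a function $\ph=\Theta(d_1+|z-\bar z|^4)$ which touches $w$ from above at an interior point $\bar z$ of $N_1$, and $w(\bar z)>\psi(\bar z)$ by \eqref{local}. The jump condition on $J$ says precisely that $E^{-1}\circ\Theta$ is of class $C^1$. Therefore $E^{-1}(\ph)$ is a test function touching $v^*$ from above. By \eqref{transform}, \eqref{VK} and \eqref{profile}, $\LL_\beta(E^{-1}(\ph))$ is bounded below by a positive constant near $\bar z$, outside the zero set. This contradicts Lemma~\ref{point}\,(a).

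In each use of (P2) below, $J\in C^1(I)$ whenever $b\in C^1(\R)$.

\emph{Step 4. Proof of \eqref{claim}.} Let $s_0=w(z_0)\in[-L,2L]$. On $I=[-L-1,s_0]$ we take
\[
J(s)=\Lambda\Big(2+\frac s{2L+1}\Big)+Vb(s),\qquad X(s_0)=0.
\]
For large $\Lambda$ we have $\Lambda/2\le J\le4\Lambda$, and the assumptions of (P2) hold because $\nu<1$, $Y_2(-L-1)=-\infty$ and $Y_2(s_0)=0$. Hence, for some $c>0$,
\begin{equation}\label{lip}
Y_2(s)\le-c(s_0-s)\quad\text{on }I.
\end{equation}
In view of \eqref{Y}, this gives $u(z_0')=s_0$.

Suppose now that $s_0=0$. Choose $r_k\downarrow0$ such that the four limits
\[
a_i^\pm=\lim_{k\to\infty}\frac{Y_i(\pm r_k)}{\pm r_k}\in[0,\infty],\qquad i=1,2,
\]
exist. We claim that
\begin{equation}\label{cycle}
\lambda a_1^+\le a_1^-\le a_2^-\le a_2^+\le a_1^+.
\end{equation}
The second and the fourth inequality follow from $Y_2\le Y_1$.

If the third fails, choose $a$ with $a_2^+<a<a_2^-$. Let $J(s)=a^{1-p}+Vb(s)+K's$ with a large constant $K'$, and let $X(0)=0$, so that $X'(0)=a$. For large $k$, (P2) applies on $[-r_k,r_k]$. It gives $Y_2(0)<0$, contrary to \eqref{Y}.

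If the first fails, choose $a$ with $a_1^-<a<\lambda a_1^+$. Let $X(0)=0$ and
\[
J(s)=Vb(s)-K's+\begin{cases}a^{1-p},&s<0,\\ \lambda^{p-1}a^{1-p},&s>0,\end{cases}
\]
again with $K'$ large. Then $X'(0-)=a$ and $X'(0+)=a/\lambda$. For large $k$, (P1) applies on $[-r_k,r_k]$. It gives $Y_1(0)>0$, contrary to \eqref{Y}. This proves \eqref{cycle}.

By \eqref{lip}, we have $a_2^->0$. Since $\lambda>1$, \eqref{cycle} forces all four limits to be infinite. We exclude this by a barrier of Hopf type. Let $K_1=K/(p-1)$ and
\[
J(s)=\big(K_1(\eps+|s|)\big)^{p-1},\qquad X(s)=\frac{\operatorname{sgn}s}{K_1}\log\Big(1+\frac{|s|}\eps\Big),
\]
so that $J'=KJ^\nu\operatorname{sgn}s$. Take $\eps>0$ so small that $X(\eps_0)\ge\max_{N_i}|d_i|$ for $i=1,2$. If $V\le0$, then (P2) applies on $[0,\eps_0]$ and gives $a_2^+<\infty$. If $V>0$, then (P1) applies on $[-\eps_0,0]$ and gives $a_1^-<\infty$. This contradiction proves \eqref{claim}.

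\emph{Step 5. Contact at a non-zero level.} Let $\phi=\Lambda^{-1}e^{\Lambda\Phi}$, and let $(z_\Lambda,z_\Lambda')$ maximize $w(z)-u(z')-\phi(z,z')$ on $\overline Q\times\overline Q$. The maximum is at least $-1/\Lambda$. Hence, at these points, $w(z_\Lambda)-u(z_\Lambda')\ge-1/\Lambda$ and $e^{\Lambda\Phi}\le C\Lambda$. Along a sequence $\Lambda\to\infty$, they therefore converge to a point of $\Sigma$ at which $\Phi\le0$, that is, to a minimizer. By \eqref{claim} and semicontinuity, $w(z_\Lambda)$ and $u(z_\Lambda')$ tend to the same number $s_0\ne0$. For large $\Lambda$, both points lie in $Q$ and $w(z_\Lambda)>\psi(z_\Lambda)$. By Step~1, also $e:=\nabla_x\phi=-\nabla_y\phi\ne0$ there.

We apply the theorem on sums \cite[Thm.~3.2]{CIL} in $\R^{n+1}\times\R^{n+1}$. It provides matrices $S_1,S_2$ with
\begin{gather*}
(D_z\phi,S_1)\in\overline J^{2,+}w(z_\Lambda),\qquad(-D_{z'}\phi,S_2)\in\overline J^{2,-}u(z_\Lambda'),\\
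\operatorname{diag}(S_1,-S_2)\le D^2\phi+(D^2\phi)^2.
\end{gather*}
Since $\phi$ is invariant under simultaneous translations of $x$ and $y$, the spatial blocks satisfy $S_1'\le S_2'$. Let
\[
F(S)=|e|^{p-2}\operatorname{tr}S+(p-2)|e|^{p-4}Se\cdot e,
\]
which is non-decreasing in $S$. The operator $\LL_b$ depends continuously on the jet at non-zero levels and non-zero gradients. Hence the inequalities from Lemma~\ref{point}\,(a), \eqref{transform} and (V1) extend to the closed jets, and
\[
b'(w(z_\Lambda))\,\partial_t\phi\le F(S_1')\le F(S_2')\le-b'(u(z_\Lambda'))\,\partial_\tau\phi.
\]
We divide by $e^{\Lambda\Phi}$ and let $\Lambda\to\infty$. As $\partial_t\Phi+\partial_\tau\Phi=1$, we arrive at $b'(s_0)\le0$. This contradicts \eqref{B} and proves the lemma.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The assertions are local, so we work in a cylinder $Q$ as in Section~\ref{sec:obs}. By lower semicontinuity, there are $\psi_j\in C^0(\overline Q)$ with $\psi_j<u$ and $\psi_j\to u$ pointwise. Let $v_j$ solve \eqref{pen} with the obstacle $\psi_j$. We denote the corresponding functions by $E_j,\beta_j,f_j$ and put $w_j=E_j(v_j)$. By Lemmas~\ref{penlemma} and~\ref{key}, we have $|v_j|\le M$ and $w_j\le u$ a.e. Below, $0\le\eta\in C_0^\infty(Q)$, and constants may depend on $\eta$ but not on $j$.

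\emph{Step 1. Gradient estimates.} Since $f_j\ge-1$, Lemma~\ref{chain} with $k=0$, $H(s)=(M-s)_+$ and the cut-off function $\eta^p$ gives
\[
\iint_Q\eta^p|\nabla v_j|^p\le C+C\iint_Q\eta^{p-1}|\nabla v_j|^{p-1}.
\]
Thus $\nabla v_j$ is bounded in $L^p_\loc(Q)$. Testing \eqref{pen} with $\eta$, we see that the non-negative functions $f_j+1$ are bounded in $L^1_\loc(Q)$. Because of the factor $j$ in \eqref{pen}, it follows that $(b(\psi_j)-b(w_j))_+\to0$ a.e.\ along a subsequence. Together with $w_j\le u$, this shows that $w_j\to u$ and $v_j\to u$ a.e. In particular, $\nabla u$ exists and is the weak limit of $\nabla w_j$ in $L^p_\loc(Q)$.

Let $T_\eps$ be the truncation at the levels $\pm\eps$. Lemma~\ref{chain} with $k=0$ and $H=T_\eps$ yields
\begin{equation}\label{band}
\iint_{\{|w_j|<\eps\}}\eta|\nabla w_j|^p\le2^p\iint_{\{|v_j|<\eps\}}\eta|\nabla v_j|^p\le C\eps.
\end{equation}
By weak lower semicontinuity, applied to $T_\eps(w_j)$, the same bound holds for $u$. Summing over dyadic levels, we obtain
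\[
\iint_{\{u\ne0\}}\eta|u|^{(\alpha-1)p}|\nabla u|^p<\infty\quad\text{if }(1-\alpha)p<1.
\]
The functions $\max\{|u|,\eps\}^{\alpha-1}u$ therefore have gradients bounded in $L^p_\loc(Q)$. Letting $\eps\to0$ proves \eqref{power}.

\emph{Step 2. Convergence of the gradients.} Fix $\eps>0$, and let
\[
g(s)=H_{\eps/2}\big(|s|-\tfrac\eps2\big),\qquad S(s)=\int_0^sg(r)b'(r)\,dr.
\]
Then $S\in C^1(\R)$. We apply Lemma~\ref{chain} to $v_j$ with $k=0$ and $H=(E_j')^{p-1}g(E_j)$. These functions are Lipschitz uniformly in $j$, since $g$ vanishes near $0$. The result is
\[
\partial_tS(w_j)-\div\big(g(w_j)\A(\nabla w_j)\big)=H(v_j)f_j-H'(v_j)|\nabla v_j|^p,
\]
and the right-hand side is bounded in $L^1_\loc(Q)$. We subtract the equations for $i$ and $j$, and test with $\eta\,T_\theta(S(w_i)-S(w_j))$, where $\theta>0$. This is justified by mollification. With $D=\{|S(w_i)-S(w_j)|<\theta\}$, we obtain
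\begin{align*}
\iint_D\eta\,&\big(g(w_i)\A(\nabla w_i)-g(w_j)\A(\nabla w_j)\big)\\
&\cdot\big(S'(w_i)\nabla w_i-S'(w_j)\nabla w_j\big)\le C_\eps\theta.
\end{align*}
If $S(r)=S(r')$, then $g(r)=g(r')$ and $S'(r)=S'(r')$. By compactness, there is a modulus of continuity $\omega_\eps$ such that
\[
|g(w_i)-g(w_j)|+|S'(w_i)-S'(w_j)|\le\omega_\eps(\theta)\quad\text{on }D.
\]
Moreover, $gS'$ has a positive lower bound on $\{\eps\le|s|\le2M\}$. For the non-negative functions $e_{ij}=(\A(\nabla w_i)-\A(\nabla w_j))\cdot(\nabla w_i-\nabla w_j)$, we conclude that
\[
\iint_{D\cap\{\max\{|w_i|,|w_j|\}\ge\eps\}}\eta\,e_{ij}\le C_\eps\big(\theta+\omega_\eps(\theta)\big).
\]
By \eqref{band}, the integral over the rest of $D$ is at most $C\eps$. Also, $|Q\setminus D|\to0$ as $i,j\to\infty$. We let first $i,j\to\infty$, then $\theta\to0$, and then $\eps\to0$. This shows that $e_{ij}\to0$ locally in measure.

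Since $\A$ is strictly monotone and $\nabla w_j$ is bounded in $L^p_\loc(Q)$, it follows that $\nabla w_j\to\nabla u$ locally in measure. The same holds for $\nabla v_j$. Vitali's theorem gives $\A(\nabla v_j)\to\A(\nabla u)$ in $L^1_\loc(Q)$, and clearly $\beta_j(v_j)\to b(u)$ in $L^1(Q)$. Passing to the limit in $\LL_{\beta_j}v_j\ge-1/j$, we obtain $\LL_bu\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Theorem~\ref{thm1} shows that (ii) implies (i). If (i) holds, then (V1) follows from Lemma~\ref{point}\,(a), applied to $-u$ and $s\mapsto-b(-s)$, and (V2) follows from Lemma~\ref{flat}.

Now let $p\ge2$ and $b\in C^1(\R)$. If (iii) holds, then $u$ satisfies (V1) for test functions of class $C^2$, and it satisfies (V2) by Lemma~\ref{flat}. Nothing more was used in Section~\ref{sec:obs}, so the proof of Theorem~\ref{thm1} gives (i).

Conversely, let (i) hold, and suppose that $\LL_b\ph(z_0)<0$ for some $\ph$ as in (iii). By continuity, there is a cylinder around $z_0$ in which $\ph-|z-z_0|^4+\eps$ is a subsolution for all small $\eps>0$. For sufficiently small $\eps$, this function lies strictly below $u$ on the boundary of the cylinder. Lemma~\ref{comp} gives $\ph(z_0)+\eps\le u(z_0)$, a contradiction.

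The statements on subsolutions follow by changing signs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) For small $r>0$, let
\[
w^r(z)=\max_{|z'-z|\le r}w(z'),\qquad u_r(z)=\min_{|z'-z|\le r}u(z').
\]
Conditions (V1) and (V2) are invariant under translations. Hence $w^r$ and $u_r$ are a viscosity subsolution and a viscosity supersolution near $\overline Q$. By Theorem~\ref{thm1}, they are also a weak sub- and supersolution. For small $r$, semicontinuity gives $w^r<u_r$ on $\partial_pQ$, so that $w^r\le u_r$ a.e.\ in $Q$ by Lemma~\ref{comp}. If $w(z_0)>u(z_0)$ at some $z_0\in Q$, we would have $w^r>u_r$ in a neighbourhood of $z_0$, which is impossible.

(b) For bounded continuous initial data, the signed porous medium equation has a bounded weak solution which is continuous up to $t=0$; see \cite{BCP,DiB,Vaz}. Moreover, bounded distributional solutions in $C^0([0,T);L^1_\loc(\R^n))$ are determined by their initial values \cite{BCP}. Theorem~\ref{thm2} transfers both facts to viscosity solutions.

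(c) We first show that $u$ is a weak solution near any point where $\nabla u\ne0$. Let $\eta$ be supported near such a point, and take $g$ and $S$ as in Step~2 above. Lemma~\ref{chain}, applied locally in $\{u\ne0\}$, gives
\[
\iint\big(-S(u)\partial_t\eta+g(u)\A(\nabla u)\cdot\nabla\eta\big)=-\iint g'(u)|\nabla u|^p\eta.
\]
If we use $s=u$ as one of the space variables, the right-hand side becomes $\int g'(s)R(s)\,ds$ with a continuous function $R$ independent of $\eps$. The function $g'$ is odd and supported in $[-\eps,\eps]$, and $\int|g'|=2$. Hence this integral tends to zero as $\eps\to0$, and we obtain the weak formulation.

Thus $u$ is a weak solution in the open set $\{u\ne0\}\cup\{\nabla u\ne0\}$. Test functions can touch $u$ only in this set, so (V1) holds by Lemma~\ref{point}\,(a). Condition (V2) holds by Lemma~\ref{flat}. The same applies to $-u$, and Theorem~\ref{thm2} completes the proof.
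\end{proof}

\end{document}
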